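\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\mathbf{w}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\te}{\tilde\eta}
\newcommand{\tq}{\tilde q}

\title{Short Wave-Long Wave Interactions in Planar Magnetohydrodynamics:\\ the Vanishing Viscosity Limit Beyond the Square-Root Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a nonlinear Schr\"odinger equation coupled to a planar, heat conducting magnetohydrodynamic flow, with large data. As the bulk viscosity $\e$ tends to zero, solutions were known to converge to solutions of a decoupled Euler--Schr\"odinger system if the interaction coefficient $\alpha$, the magnetic permeability $\beta$ and the thermal pressure coefficient $\delta$ satisfy $\alpha=o(\e^{1/2})$ and $\beta,\delta=o(\e)$. We prove convergence for $\alpha=o(\e^{1/4})$ and $\beta,\delta=o(\e^{1/2})$, the gain in $\delta$ requiring a mild condition on the thermal pressure at vacuum. The shear viscosity may also vanish. For strongly convergent data we identify the limit of the viscous dissipation and, for fixed shear viscosity, show that the total energy is conserved. The main tool is a correction of the weak entropies that depends on the short wave. Whether the rates can be removed altogether remains open.
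\end{abstract}

\section{Introduction}

Benney's theory of interactions between short and long waves \cite{Be} was carried over to compressible fluids by Dias and Frid \cite{DF}. In their model the short wave solves a Schr\"odinger equation in the Lagrangian coordinate of the fluid, and acts back on the fluid through a pressure. With auroras in mind, Marroquin \cite{M} took the fluid to be a planar, heat conducting magnetohydrodynamic flow. On $\Omega=(0,1)$ his system reads
\begin{align}
&\rho_t+(\rho u)_x=0,\label{rho}\\
&(\rho u)_t+\Big(\rho u^2+a\rho^\gamma+\delta\theta p_\theta(\rho)+\tfrac\beta2|\h|^2-\alpha g'(1/\rho)h(|\psi\circ Y|^2)\Big)_x=\e u_{xx},\label{u}\\
&(\rho\w)_t+(\rho u\w-\beta\h)_x=\mu\w_{xx},\label{w}\\
&(\rho Q(\theta))_t+(\rho uQ(\theta))_x+\delta\theta p_\theta(\rho)u_x=(\kappa(\theta)\theta_x)_x+\e u_x^2+\mu|\w_x|^2+\nu|\h_x|^2,\label{Q}\\
&\beta\h_t+\beta(u\h-\w)_x=\nu\h_{xx},\label{h}\\
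&i\psi_t+\psi_{yy}=|\psi|^2\psi+\alpha g(v)h'(|\psi|^2)\psi.\label{psi}
\end{align}
The unknowns are the density $\rho$, the longitudinal and transverse velocities $u$ and $\w$, the temperature $\theta$, the magnetic field $\h$ and the wave function $\psi(t,y)$. The specific volume is $v=1/\rho$, and $Y(t,x)=(t,y(t,x))$, where
\[
y(t,x)=\int_0^x\rho(t,z)\,dz,\qquad\text{so that}\qquad y_x=\rho,\quad y_t=-\rho u.
\]
If $(\e,\alpha,\beta,\delta)\to0$ and $\mu\to\mu_0$, then formally $\h\to0$ and the limit solves
\begin{gather}
\rho_t+(\rho u)_x=0,\qquad(\rho u)_t+(\rho u^2+a\rho^\gamma)_x=0,\label{Euler}\\
(\rho\w)_t+(\rho u\w)_x=\mu_0\w_{xx},\label{w0}\\
i\psi_t+\psi_{yy}=|\psi|^2\psi,\label{psi0}
\end{gather}
together with an inequality for the temperature.

For the isentropic Navier--Stokes equations alone, this limit was established by Chen and Perepelitsa \cite{CP}. Dias and Frid \cite{DF} included the short wave when $\alpha=o(\e^{1/2})$. Marroquin \cite[Theorem 2.2]{M} treated the full system with $\mu$ fixed and
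\begin{equation}\label{old}
\alpha=o(\e^{1/2}),\qquad\beta=o(\e),\qquad\delta=o(\e).
\end{equation}
Later work on the model, such as \cite{FMP,FMN}, concerns several space dimensions with fixed viscosity. We know of no improvement of \eqref{old}.

The exponent $1/2$ has a simple origin. The available estimates bound $\rho_x$ and $u_x$ by $\e^{-1/2}$ in $L^2$, so a pressure of size $\alpha$ contributes $\alpha\e^{-1/2}$ to the entropy production. Our main point is that this contribution can be cancelled. We add to each weak entropy a corrector, multiplied by the short wave averaged over a length $\ell$. The part of the wave lost in the average contributes $\alpha\ell\e^{-1/2}$. The time derivative of the average contributes only $\alpha/\ell$, because $|\psi|^2$ obeys a conservation law. The choice $\ell=\e^{1/4}$ gives the range $\alpha=o(\e^{1/4})$. The device is in the spirit of the perturbed test function method \cite{E}.

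The second point is to use only entropies of linear growth in the velocity. The Lorentz force is then never multiplied by $u$, which is poorly controlled near vacuum. The cubic integrability of the velocity and the local energy inequality are recovered after passing to the limit.

The basic estimates follow \cite{CP,M}, the reduction of Young measures is quoted from \cite{CP}, and the treatment of the temperature follows Feireisl \cite{Fe} and \cite{M}. Section \ref{results} states the theorem. Section \ref{limit} discusses the limit equations and constructs the correctors. Section \ref{estimates} contains the uniform estimates, and Section \ref{process} the passage to the limit.

\section{Main results}\label{results}

We keep the constitutive assumptions of \cite{M}. Thus $a>0$, $\gamma>1$, and $\nu>0$ is fixed. The function $p_\theta\in C[0,\infty)\cap C^1(0,\infty)$ is nondecreasing, with
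\[
p_\theta(0)=0,\qquad p_\theta(\rho)\le C(1+\rho^{\gamma/2}).
\]
The functions $Q,\kappa\in C^2[0,\infty)$ satisfy $Q(0)=0$ and, for some $r\in[0,1]$ and $n\ge2+2r$,
\[
C^{-1}(1+\theta^r)\le Q'(\theta)\le C(1+\theta^r),\qquad C^{-1}(1+\theta^n)\le\kappa(\theta)\le C(1+\theta^n),
\]
and $\kappa'$ is bounded above by a polynomial. The functions $g,h\ge0$ are smooth and vanish at $0$. The support of $g'$ is compact in $(0,\infty)$, and that of $h'$ is compact in $[0,\infty)$.

We normalize the total mass to $1$, so that $y$ also ranges over $\Omega$. On $\partial\Omega$ we impose $(u,\w,\h,\theta_x,\psi)=0$. We write $\Omega_T=(0,T)\times\Omega$.

For smooth compatible data with $\rho_0,\theta_0>0$, \cite[Theorem 2.1]{M} gives a global solution. On each $\Omega_T$ its density and temperature are bounded above and away from zero, and
\[
\rho\in L^\infty_tW^{1,\infty}_x,\qquad u,\w,\h,\theta\in L^\infty_tH^1_x\cap L^2_tH^2_x,\qquad\psi\in L^\infty_tH^2_y.
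\]
All solutions below are of this class, which suffices for our computations. Set
\begin{gather*}
\mathcal F=\int\rho\Big(\frac{u^2+|\w|^2}2+\frac{a\rho^{\gamma-1}}{\gamma-1}+Q(\theta)\Big)dx,\qquad\mathcal S(\psi)=\int\Big(|\psi_y|^2+\frac12|\psi|^4\Big)dy,\\
\mathcal E=\mathcal F+\frac\beta2\int|\h|^2dx+\mathcal S(\psi)+\alpha\int g(v)h(|\psi|^2)\,dy,\qquad
\mathsf s=\int_1^\theta\frac{Q'(z)}z\,dz-\delta\int_1^\rho\frac{p_\theta(z)}{z^2}\,dz.
\end{gather*}
Here $\mathcal E$ is the conserved total energy and $\mathsf s$ is the specific entropy. The notions of solution in the next statement are defined in Section \ref{limit}.

\begin{theorem}\label{main}
Let $\alpha,\beta,\delta,\mu>0$ depend on $\e$ in such a way that $\mu\to\mu_0\in[0,\infty)$,
\begin{equation}\label{rates}
\alpha=o(\e^{1/4}),\qquad\beta=o\big((\e\mu)^{1/2}\big),\qquad\delta=o(\e^{1/2}),
\end{equation}
and, for a constant $M_0$,
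\begin{equation}\label{vac}
\delta p_\theta(\rho)\le M_0(\e+\rho^{1/2})\qquad\text{for }0\le\rho\le1.
\end{equation}
Suppose that the initial data satisfy:
\begin{itemize}
\item[(i)] $\int\rho_0^\e\,dx=1$, $\mathcal E^\e(0)\le M_0$ and $-\int\rho_0^\e\,\mathsf s(\rho_0^\e,\theta_0^\e)\,dx\le M_0$;
\item[(ii)] $\e^2\int|\rho_{0x}^\e|^2(\rho_0^\e)^{-3}dx+\e\beta^2\int|\h_0^\e|^2(\rho_0^\e)^{-1}dx\le M_0$;
\item[(iii)] $\rho_0^\e(1,u_0^\e,\w_0^\e)\to\rho_0(1,u_0,\w_0)$ in distributions, and $\psi_0^\e\to\psi_0$ in $H_0^1$.
\end{itemize}
Then, along a subsequence and for every $T>0$, the following hold.
\begin{itemize}
\item[(a)] $\rho^\e\to\rho$ in $L^p(\Omega_T)$ for $p<\gamma+1$, and $\sqrt{\rho^\e}u^\e\to\sqrt\rho\,u$ in $L^2(\Omega_T)$. The limit is a finite-energy entropy solution of \eqref{Euler} with data $(\rho_0,\rho_0u_0)$.
\item[(b)] $\h^\e\rightharpoonup0$ in $L^2(0,T;H_0^1)$, and $\rho^\e\w^\e\to\rho\w$ in distributions, where $\w$ solves \eqref{w0} in distributions with data $\rho_0\w_0$. If $\mu_0>0$, then $\w^\e\rightharpoonup\w$ in $L^2(0,T;H_0^1)$.
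\item[(c)] $\psi^\e\to\psi$ in $C([0,T];H_0^1)$, where $\psi$ is the solution of \eqref{psi0} with data $\psi_0$.
\item[(d)] $\rho^\e Q(\theta^\e)\to\rho Q(\theta)$ in $L^1(\Omega_T)$, and the thermal inequality \eqref{heat} holds for test functions vanishing at $t=0$.
\end{itemize}
Suppose in addition that
\begin{itemize}
\item[(iv)] $\rho_0^\e\to\rho_0$ in $L^\gamma$, $\rho_0^\e Q(\theta_0^\e)\to\rho_0Q(\theta_0)$ in $L^1$, and $(\sqrt{\rho_0^\e}u_0^\e,\sqrt{\rho_0^\e}\w_0^\e,\sqrt\beta\,\h_0^\e)\to(\sqrt{\rho_0}u_0,\sqrt{\rho_0}\w_0,0)$ in $L^2$.
\end{itemize}
Then the limit is a variational solution of the thermal energy equation, and $\h^\e\to0$ strongly in $L^2(0,T;H_0^1)$. The measures $\e|u_x^\e|^2dx\,dt$ converge weakly-$*$ to the energy dissipation $\D$ of the Euler solution, defined in \eqref{D}. If $\mu_0>0$, then $\mathcal F(t)=\mathcal F(0)$ for a.e.\ $t$.
\end{theorem}

For fixed $\mu$, the rates \eqref{rates} are the square roots of those in \eqref{old}. Condition \eqref{vac} holds for every $p_\theta$ if $\delta=O(\e)$, so the whole range \eqref{old} is covered. It follows from \eqref{rates} whenever $p_\theta(\rho)=O(\rho^{1/4})$ as $\rho\to0$. The theorem also covers $\mu$ comparable to $\e$, with $\beta=o(\e)$.

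Hypotheses (i) and (ii) are those of the uniform estimates in \cite[Section 5]{M}. Convergence of the initial energy, which we make explicit in (iv), is also used there to obtain a variational solution.

\begin{remark}
One would like to know that no relation between $\e$ and $(\alpha,\beta,\delta)$ is needed. We neither prove nor disprove this. The following heuristic, which is not used in the proofs, indicates the difficulty. A mode of $\psi$ with wave number $k$ and bounded energy has amplitude $1/k$ and frequency $k^2$. By parametric resonance it amplifies sound waves of frequency about $k^2$ at a rate $\alpha k$, while viscosity damps them at a rate $\e k^4$. The net rate is bounded above uniformly in $k$ and $\e$ exactly when $\alpha=O(\e^{1/4})$. So $1/4$ appears to be the threshold of linear stability. Lowering this exponent presumably requires fractional regularity estimates for \eqref{Euler}, which we know of only for $\gamma=3$; see \cite{AMT}.
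\end{remark}

\section{Limit equations}\label{limit}

\subsection{Isentropic Euler equations}

Put
\[
p_e=a\rho^\gamma,\qquad c=\sqrt{p_e'},\qquad\vartheta=\frac{\gamma-1}2,\qquad R=\frac c\vartheta,\qquad\Lambda=\frac{3-\gamma}{2(\gamma-1)}.
\]
Then $R'=c/\rho$. Let $\lambda$ and $\tilde\lambda$ be the probability measures on $(-1,1)$ with densities proportional to $(1-s^2)^\Lambda$ and $(1-s^2)^{\Lambda+1}$. For smooth $\zeta$ define
\begin{equation}\label{EF}
E=\int\zeta(u+Rs)\,d\lambda,\qquad F=\rho c\int s\,\zeta(u+Rs)\,d\lambda=p_e\int\zeta'(u+Rs)\,d\tilde\lambda.
\end{equation}
The two formulas for $F$ agree by an integration by parts, which also gives
\begin{equation}\label{rel}
F_u=\rho^2E_\rho,\qquad F_\rho=c^2E_u.
\end{equation}
The pairs $(\eta^\zeta,q^\zeta)=(\rho E,\rho uE+F)$ are the weak entropy pairs of \eqref{Euler}; see \cite{LPT,CP}. For $\zeta=s^2/2$ we get $\eta^*=\rho u^2/2+p_e/(\gamma-1)$ and $q^*=u(\eta^*+p_e)$.

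Every interval $I$ satisfies
\begin{equation}\label{small}
\lambda(I)\le C|I|^\sigma,\qquad\sigma=\min\{1,1+\Lambda\}>\tfrac12.
\end{equation}
Here $\sigma=1$ if $\gamma\le3$, and $\vartheta\sigma=(\gamma+1)/4$ if $\gamma>3$. If $\zeta$ has compact support, then $E$ and $F$ vanish unless $|u|\le R+C_\zeta$. Hence \eqref{small} gives
\begin{equation}\label{growth}
|\eta^\zeta|+|q^\zeta|\le C_\zeta\,\rho(1+R)^{1-\sigma}\le C_\zeta\big(\rho+\rho^{(\gamma+1)/4}\big).
\end{equation}

For $\varphi\in C_c^1([0,\infty)\times\overline\Omega)$ set
\begin{equation}\label{D}
\D(\varphi)=\iint(\eta^*\varphi_t+q^*\varphi_x)\,dx\,dt+\int\eta^*(\rho_0,u_0)\varphi(0,x)\,dx.
\end{equation}

\begin{definition}
The pair $(\rho,\rho u)$ is a \emph{finite-energy entropy solution} if it solves \eqref{Euler} with the given data in distributions, if $\eta^*\in L^\infty(0,T;L^1)$ and $q^*\in L^1(\Omega_T)$ for every $T$, and if $\D(\varphi)\ge0$ for all $0\le\varphi\in C_c^1((0,\infty)\times\overline\Omega)$.
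\end{definition}

We quote the following result from \cite[Sections 6--7, Propositions 6.2 and 7.2]{CP}. The constant $a$ is normalized there, which amounts to rescaling $\rho$.

\begin{theorem}[Chen--Perepelitsa]\label{CP}
Let $\pi$ be a probability measure on $\{(\rho,m):\rho>0\}\cup\{(0,0)\}$, where $m=\rho u$. Suppose that $\langle\pi,\rho^{\gamma+1}+\rho^{\gamma+\vartheta}+\rho|u|^3\rangle<\infty$ and that, for all $\zeta_1,\zeta_2\in C_c^\infty(\mathbb R)$,
\begin{equation}\label{tartar}
\langle\pi,\eta^{\zeta_1}q^{\zeta_2}-\eta^{\zeta_2}q^{\zeta_1}\rangle=\langle\pi,\eta^{\zeta_1}\rangle\langle\pi,q^{\zeta_2}\rangle-\langle\pi,\eta^{\zeta_2}\rangle\langle\pi,q^{\zeta_1}\rangle.
\end{equation}
Then $\pi$ is a Dirac mass.
\end{theorem}

We now construct the correctors. Call $\zeta$ \emph{admissible} if $\zeta''\in C_c^\infty(\mathbb R)$, and put $b(\rho)=g'(1/\rho)$, so that $b\in C_c^\infty(0,\infty)$.

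\begin{lemma}\label{corr}
For admissible $\zeta$ there are smooth functions $G(\rho,u)$ and $J(\rho,u)$, vanishing for small $\rho$, such that
\begin{equation}\label{GJ}
J_u-\rho^2G_\rho=bE_{uu},\qquad J_\rho-c^2G_u=bE_{u\rho},
\end{equation}
and
\begin{equation}\label{GJb}
|G|+|G_u|+|G_{uu}|\le C_\zeta,\qquad|J|\le C_\zeta\,\rho c,\qquad|G_{u\rho}|\le C_\zeta\,c/\rho.
\end{equation}
If $\zeta$ is even, then $G$ is even and $J$ is odd in $u$. If $\zeta$ is supported in $[-L,L]$, then $G$ and $J$ vanish for $|u|>R+L$.
\end{lemma}

\begin{proof}
In terms of $\phi_\pm=J\pm\rho cG$, system \eqref{GJ} becomes
\[
\partial_\rho\phi_\pm\mp\frac c\rho\,\partial_u\phi_\pm=\pm\frac{1+\vartheta}{2\rho}(\phi_+-\phi_-)+b\Big(E_{u\rho}\mp\frac c\rho E_{uu}\Big).
\]
This is a linear hyperbolic system in which $\rho$ plays the role of time. Its characteristics are $u\pm R=\mathrm{const}$. The source has compact support in $\rho$, and it is bounded together with all its $u$-derivatives. Solve with zero data at some $\rho_1>0$ below the support of $b$, and extend by zero for $\rho<\rho_1$.

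The coefficients do not depend on $u$. So for each $j$, integration along characteristics shows that $m_j(\rho)=\max_\pm\sup_u|\partial_u^j\phi_\pm|$ satisfies
\[
m_j(\rho)\le C_\zeta+(1+\vartheta)\int_{\rho_1}^\rho m_j(z)\,\frac{dz}z.
\]
By Gronwall's inequality, $m_j\le C_\zeta\rho^{1+\vartheta}\le C_\zeta\rho c$. This bounds $\partial_u^jG$ by $C_\zeta$ and $\partial_u^jJ$ by $C_\zeta\rho c$. The last bound in \eqref{GJb} follows from $\rho^2G_{u\rho}=J_{uu}-bE_{uuu}$. The parity follows from uniqueness, and the support property from finite speed of propagation.
\end{proof}

\subsection{Thermal energy and the Schr\"odinger equation}

Let $\K(\theta)=\int_0^\theta\kappa$. The thermal inequality is
\begin{equation}\label{heat}
\iint\big(\rho Q(\theta)\varphi_t+\rho uQ(\theta)\varphi_x+\K(\theta)\varphi_{xx}+\mu_0|\w_x|^2\varphi\big)\,dx\,dt+\int\rho_0Q(\theta_0)\varphi(0,x)\,dx\le0.
\end{equation}
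The test functions $0\le\varphi\in W^{2,\infty}$ have compact support in $[0,\infty)\times\overline\Omega$ and satisfy $\varphi_x=0$ on $\partial\Omega$. The term with $\w_x$ is omitted if $\mu_0=0$. As in \cite{Fe,M}, we speak of a \emph{variational solution} if \eqref{heat} holds for all these $\varphi$ and $\mathcal F(t)\le\mathcal F(0)$ for a.e.\ $t$.

For $\psi_0\in H_0^1$, equation \eqref{psi0} has a unique solution in $L^\infty_{\rm loc}([0,\infty);H_0^1)$. It is continuous in time with values in $H_0^1$ and conserves $\mathcal S$; see \cite{Ca}.

\section{Uniform estimates}\label{estimates}

We fix $T$, take $\e$ small and drop the superscript $\e$. Constants $C$ may depend on $T$ but not on $\e$. Double integrals are over $\Omega_T$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$ in the variable $x$. We identify functions of $(t,y)$ with functions of $(t,x)$ through $Y$; thus $dy=\rho\,dx$.

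A dot denotes $\partial_t+u\partial_x$, so that $\rho\dot\phi=(\rho\phi)_t+(\rho u\phi)_x$. We put
\begin{gather*}
H=h(|\psi|^2),\qquad\Pi=p_e+\delta\theta p_\theta+\tfrac\beta2|\h|^2-\alpha bH,\\
\Sigma=\e u_x-\delta\theta p_\theta+\alpha bH,\qquad f=-\beta\,\h\cdot\h_x.
\end{gather*}
Equation \eqref{u} then takes the two forms
\begin{equation}\label{mom}
\rho\dot u+\Pi_x=\e u_{xx},\qquad\rho\dot u+c^2\rho_x=\Sigma_x+f.
\end{equation}

The first three lemmas adapt \cite[Lemmas 5.1--5.3]{M} to the range \eqref{rates}.

\begin{lemma}\label{L1}
We have $\mathcal E(t)\le M_0$ and
\[
\iint\Big(\e u_x^2+\mu|\w_x|^2+|\h_x|^2+\frac{\kappa\theta_x^2}{\theta^2}+\theta_x^2+\theta^2p_\theta^2\Big)+\int_0^T\|\theta\|_{L^\infty}^n\,dt\le C.
\]
In particular, $\|f\|_{L^1(\Omega_T)}\le C\beta$ and $\|\Sigma\|_{L^2(\Omega_T)}\le C(\e^{1/2}+\alpha)$.
\end{lemma}

\begin{proof}
The energy is conserved. By \eqref{rho} and \eqref{Q},
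\[
\rho\dot{\mathsf s}\ge(\kappa\theta_x/\theta)_x+\kappa\theta_x^2/\theta^2,
\]
while $\rho\mathsf s\le\rho Q(\theta)+\delta p_\theta(1)$. Hence (i) bounds $\iint\kappa\theta_x^2/\theta^2$. Since $n\ge2$, this bounds $\theta_x$ and $(\theta^{n/2})_x$ in $L^2(\Omega_T)$. As $\min_x\theta\le\int\rho\theta\,dx\le C$, we obtain the bound on $\int\|\theta\|_{L^\infty}^n dt$. Together with $\int p_\theta^2\,dx\le C$, it bounds $\theta p_\theta$ in $L^2(\Omega_T)$.

Integrating \eqref{Q} now gives
\[
\iint(\e u_x^2+\mu|\w_x|^2+\nu|\h_x|^2)\le C+C\delta\e^{-1/2}\Big(\iint\e u_x^2\Big)^{1/2},
\]
and $\delta\e^{-1/2}\to0$. The bound on $f$ follows from Poincar\'e's inequality, and that on $\Sigma$ is immediate.
\end{proof}

The next estimate goes back to Kanel' \cite{Ka}. The use of the induction equation in its proof is from \cite{M}.

\begin{lemma}\label{L2}
$\e\iint R_x^2\le C$.
\end{lemma}

\begin{proof}
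Put $Z=\e v_x$, $X^2=\int\rho Z^2dx$ and $W^2=\e\beta^2\int v|\h|^2dx$. By \eqref{rho}, $\rho\dot Z=\e u_{xx}$, so $\rho(\dot u-\dot Z)=-\Pi_x$. Subtracting the balances for $\rho(u-Z)^2/2$ and $\rho u^2/2$ gives
\[
\frac d{dt}\Big(\frac{X^2}2-\int\rho uZ\,dx\Big)=\e\|u_x\|^2+\e\int v_x\Pi_x\,dx.
\]
At each time $\rho=1$ somewhere, and therefore
\begin{equation}\label{supv}
\e\sup_x\sqrt v\le\e+X.
\end{equation}
We examine the four parts of $\Pi$. The elastic pressure contributes $-\e\|R_x\|^2$.

In the thermal part, the term containing $p_\theta'$ is nonpositive. The other term is at most $\e\delta\int p_\theta\rho^{-2}|\rho_x||\theta_x|\,dx$. By \eqref{vac},
\[
\delta p_\theta\le C\big(\e+\rho^{1/2}+\rho^{\gamma/2}\mathbf 1_{\rho\ge1}\big).
\]
Using \eqref{supv} for the first summand, we bound this term by
\[
C(1+X)X\|\theta_x\|+C\e\|R_x\|\,\|\theta_x\|.
\]

On the support of $b$ the density is comparable to $1$, and $|H_x|\le C\rho|\psi_y|$. So the interaction term contributes at most $C\alpha\e(\|R_x\|^2+1)$.

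For the magnetic part, multiply \eqref{h} by $\e\beta v\h/\nu$ and integrate. Since $\dot v=vu_x$, we find
\[
\e\beta\int v_x\,\h\cdot\h_x\,dx=-\frac1{2\nu}\frac d{dt}W^2-\e\beta\int v|\h_x|^2dx+\frac{\e\beta^2}\nu\int v\,\h\cdot\w_x\,dx.
\]
By \eqref{supv}, the last term is at most $C\beta(\e\mu)^{-1/2}(1+X)W\|\sqrt\mu\,\w_x\|$.

Altogether,
\begin{multline*}
\frac d{dt}\Big(\frac{X^2}2-\int\rho uZ\,dx+\frac{W^2}{2\nu}\Big)+\frac\e2\|R_x\|^2\\
\le C\big(1+\e\|u_x\|^2+\|\theta_x\|^2+\mu\|\w_x\|^2\big)(1+X^2+W^2).
\end{multline*}
Since $|\int\rho uZ\,dx|\le X^2/4+C$, the result follows from (ii), Lemma \ref{L1} and Gronwall's inequality.
\end{proof}

\begin{lemma}\label{L3}
$\iint\rho^{\gamma+1}\le C$.
\end{lemma}

\begin{proof}
The function $y-x$ is bounded and vanishes on $\partial\Omega$. Testing \eqref{u} with it gives
\[
\iint\rho\Pi=\Big[\int\rho u(y-x)\,dx\Big]_0^T+\iint(\rho u^2+\Pi)+\e\iint\rho u_x\le C+\e\iint\rho^2.
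\]
Since $\rho\Pi\ge a\rho^{\gamma+1}-C$, the last term can be absorbed.
\end{proof}

We now regularize the short wave. Equation \eqref{psi} gives $(|\psi|^2)_t=j_y$, where $j=-2\operatorname{Im}(\overline\psi\psi_y)$. Both $|\psi|^2$ and $j$ vanish on $\partial\Omega$, so the equation holds for $y\in\mathbb R$ when they are extended by zero. By Lemma \ref{L1}, $|\psi|^2$ is bounded in $L^\infty_tH^1_y$ and $j$ is bounded in $L^\infty_tL^2_y$. Let $\omega_\ell$ be a nonnegative mollifier in $y$ at scale $\ell$, and set
\[
\ell=\e^{1/4},\qquad H_\ell=h(\omega_\ell*|\psi|^2),\qquad\Theta=\alpha H_\ell.
\]
Then $|\Theta|\le C\alpha$ and, uniformly in $t$,
\begin{equation}\label{moll}
\|H-H_\ell\|_{L^2_y}\le C\ell,\qquad\|\dot H_\ell\|_{L^2_y}\le C\ell^{-1},\qquad\|\partial_yH_\ell\|_{L^\infty}\le C\ell^{-1/2}.
\end{equation}

Given an admissible $\zeta$, with $(E,F)$ from \eqref{EF} and $(G,J)$ from Lemma \ref{corr}, define
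\[
\Phi=E_u+\Theta G_u,\qquad\tilde E=E+\Theta G,\qquad\tilde F=F+\Theta J-\Phi\Sigma,\qquad(\te,\tq)=(\rho\tilde E,\rho u\tilde E+\tilde F).
\]
The next lemma is the central estimate.

\begin{lemma}\label{L4}
For admissible $\zeta$,
\begin{equation}\label{bal}
\te_t+\tq_x=-\e u_x(E_u)_x+\mathcal R,
\end{equation}
where $\mathcal R\to0$ in $L^1(\Omega_T)$ and
\begin{equation}\label{diss}
\iint|\e u_x(E_u)_x|\le C\|\zeta''\|_{L^\infty},
\end{equation}
with $C$ independent of $\zeta$. Moreover, $|\te-\eta^\zeta|\le C_\zeta\alpha\rho$, and $\tq-q^\zeta\to0$ in $L^{p_0}(\Omega_T)$ with $p_0=2\gamma/(\gamma+1)$. If $\zeta$ is even, then $\tq=0$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
From $\dot\rho=-\rho u_x$, \eqref{mom}, \eqref{rel} and \eqref{GJ},
\[
\rho\dot E+F_x=E_u(\Sigma_x+f),\qquad\rho\dot G+J_x=G_u(\Sigma_x+f)+b\,(E_u)_x.
\]
Add $\Theta$ times the second identity to the first, and write $\Phi\Sigma_x=(\Phi\Sigma)_x-\Sigma\Phi_x$. This gives \eqref{bal} with
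\[
\mathcal R=\big(\delta\theta p_\theta-\alpha b(H-H_\ell)\big)(E_u)_x-\Sigma\Theta(G_u)_x+\rho G\dot\Theta+(J-\Sigma G_u)\Theta_x+\Phi f.
\]
The term $-\alpha bH(E_u)_x$, which is of size $\alpha\e^{-1/2}$, has thus been replaced by one containing only $H-H_\ell$.

We have
\begin{equation}\label{Eux}
(E_u)_x=u_x\int\zeta''(u+Rs)\,d\lambda+R_x\int s\,\zeta''(u+Rs)\,d\lambda.
\end{equation}
So \eqref{diss} follows from Lemmas \ref{L1} and \ref{L2}. By \eqref{Eux} and \eqref{GJb}, both $(E_u)_x$ and $(G_u)_x$ have norm at most $C_\zeta\e^{-1/2}$ in $L^2(\Omega_T)$.

We now estimate the terms of $\mathcal R$ in $L^1(\Omega_T)$, up to a factor $C_\zeta$.
\begin{itemize}
\item Since $b^2\le C\rho$, the first is at most $(\delta+\alpha\ell)\e^{-1/2}$, by \eqref{moll} and Lemma \ref{L1}.
\item The second is at most $\alpha(\e^{1/2}+\alpha)\e^{-1/2}$.
\item The third is at most $\alpha/\ell$, by \eqref{moll}.
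\item In the fourth, $|\Theta_x|\le C\alpha\ell^{-1/2}\rho$. By Lemma \ref{L3}, both $\rho$ and $\rho c$, which is a multiple of $\rho^{(\gamma+1)/2}$, are bounded in $L^2(\Omega_T)$. So this term is at most $\alpha\ell^{-1/2}$.
\item The fifth is at most $\beta$, because $\zeta'$ and hence $\Phi$ are bounded.
\end{itemize}
All of these tend to zero by \eqref{rates}.

Next, $\tq-q^\zeta=\Theta(\rho uG+J)-\Phi\Sigma$. Here $\rho u$ is bounded in $L^\infty_tL^{p_0}_x$, $J$ is bounded in $L^2(\Omega_T)$, and $\Sigma\to0$ in $L^2(\Omega_T)$. Finally, if $\zeta$ is even, then $F$, $J$, $E_u$ and $G_u$ vanish at $u=0$.
\end{proof}

The same splitting shows that the two waves exchange little energy.

\begin{lemma}\label{L5}
Uniformly for $t\le T$, we have $\alpha\int_0^t\int bHu_x\,dx\,d\tau\to0$ and $\mathcal S(\psi(t))-\mathcal S(\psi(0))\to0$.
\end{lemma}

\begin{proof}
We have $bu_x\,dx=\partial_tg(v)\,dy$, with the time derivative taken at fixed $y$. Split $H=(H-H_\ell)+H_\ell$, and integrate the second part by parts in time. Since $g$ is bounded, \eqref{moll} bounds the first quantity by $C\alpha(\ell\e^{-1/2}+1+\ell^{-1})$, which tends to zero. The second claim follows, because \eqref{psi} gives
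\[
\frac d{dt}\Big(\mathcal S(\psi)+\alpha\int g(v)H\,dy\Big)=\alpha\int bHu_x\,dx.\qedhere
\]
\end{proof}

For the velocity we use truncations of the entropy generated by $s|s|$, which was introduced in \cite{LPT}. To avoid boundary terms we pair it with a second entropy, as in the interaction identities of \cite{T,GP}. Fix an even function $\chi\in C_c^\infty(-2,2)$ that equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. Put $V=|u|+R$ and $V_k=\min\{V,k\}$.

\begin{lemma}\label{L6}
There is $C$ such that, for every $k\ge1$,
\[
\limsup_{\e\to0}\iint(\rho u^2+p_e)V_k\le C.
\]
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $k$, and $o(1)$ refers to $\e\to0$ with $k$ fixed.

\emph{Step 1: two entropies.} Define $\zeta_k$ by $\zeta_k''(s)=\chi(s/k)\tanh s$ and $\zeta_k(0)=\zeta_k'(0)=0$. It is odd and admissible, with $|\zeta_k''|\le1$, $\zeta_k'\ge0$ and
\[
\min\{|s|,k\}-1\le\zeta_k'(s)\le\min\{|s|,2k\}.
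\]
We mark the associated functions with a superscript $k$. If $su\ge0$ and $|s|\ge1/2$, then $|u+Rs|\ge V/2$. So by \eqref{EF}, both $E^k_u$ and $F^k/p_e$ are nonnegative and lie between $c_0V_k-1$ and $2V_k$, where $c_0>0$ depends only on $\gamma$. Since $E^k$ vanishes at $u=0$, integration in $u$ gives $uE^k\ge0$ and, for some $c_1>0$,
\begin{equation}\label{qk}
|E^k|\le2|u|V_k,\qquad q^k\ge0,\qquad q^k\ge(\rho u^2+p_e)(c_1V_k-1).
\end{equation}
Also $|\eta^k|\le\eta^*$.

Next let $\zeta_0=\chi(\cdot/L)$, and mark the associated functions with a superscript $0$. Since $1-\zeta_0\le s^2/L^2$, we have $0\le1-\int\eta^0dx\le C/L^2$. Fix $L$ so large that, for small $\e$,
\[
A(t):=\int\te^0dx\in[\tfrac12,2].
\]
All the functions $E^0,F^0,G^0,J^0$ vanish for $|u|>R+2L$. By \eqref{EF} and \eqref{small},
\begin{equation}\label{E0}
0\le E^0\le C(1+R)^{-\sigma},\qquad|F^0|\le\rho cE^0.
\end{equation}

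\emph{Step 2: the interaction identity.} Let $\mathcal M^0$ and $\mathcal M^k$ be the right-hand sides of \eqref{bal} for $\zeta_0$ and $\zeta_k$. Their norms in $L^1(\Omega_T)$ are at most $C+o(1)$. The function
\[
\varphi=\int_0^x\te^0dz-xA(t)
\]
is bounded and vanishes on $\partial\Omega$. Since $\tq^0=0$ on $\partial\Omega$,
\[
\varphi_x=\te^0-A,\qquad|\varphi_t+\tq^0|\le2\|\mathcal M^0(t)\|_{L^1(\Omega)}.
\]
Test the balance for $\zeta_k$ with $\varphi$. As $\sup_t\|\te^k\|_{L^1}\le C+o(1)$, we obtain
\begin{equation}\label{inter}
\iint A\,\tq^k\le C+o(1)+\iint\rho\big(\tilde E^0\tilde F^k-\tilde F^0\tilde E^k\big).
\end{equation}

\emph{Step 3: the right-hand side.} The last integrand is supported in $|u|\le R+2L$. On this set, \eqref{GJb} shows that removing the tildes changes it by at most
\[
C_k\Big(\alpha(1+\rho^{\gamma+1})+(1+\rho^{(\gamma+1)/2})|\Sigma|\Big).
\]
This tends to zero in $L^1(\Omega_T)$, by Lemmas \ref{L1} and \ref{L3}. By \eqref{qk} and \eqref{E0},
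\[
\rho|E^0F^k-F^0E^k|\le C\rho E^0(1+p_e)V_k.
\]
If $\gamma\le3$, then $E^0V\le C$, and this is at most $C(1+\rho^{\gamma+1})$. If $\gamma>3$, then $\vartheta\sigma>1$, so $\rho E^0\to0$ uniformly as $\rho\to\infty$. In that case it is at most $\frac{c_1}4p_eV_k+C$.

The left-hand side of \eqref{inter} is at least $\frac12\iint q^k-o(1)$. The lemma now follows from \eqref{qk} and Lemma \ref{L3}.
\end{proof}

\begin{lemma}\label{L7}
$Q(\theta)$ is bounded in $L^2(0,T;H^1)$, and $\K(\theta)$ is bounded in $L^1(\Omega_T)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{L1} and $n\ge2+2r$. For the second, test \eqref{Q} with $\varphi=\int_0^x(z-y(t,z))\,dz$. The functions $\varphi$, $\varphi_t$ and $\varphi_x$ are bounded, $\varphi_x=0$ on $\partial\Omega$, and $\varphi_{xx}=1-\rho$. Therefore
\[
\iint\K(\theta)\le C+\iint\rho\K(\theta)\le C+C\int_0^T\big(1+\|\theta\|_{L^\infty}^n\big)\int\rho\theta\,dx\,dt\le C.\qedhere
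\]
\end{proof}

\section{Limit process}\label{process}

We restore the superscript $\e$ and pass to subsequences freely. A diagonal argument handles all $T$ at once.

\subsection{Limit in the continuity and momentum equations}

Let $\zeta\in C_c^\infty(\mathbb R)$. The space $L^1(\Omega_T)$ embeds compactly in $W^{-1,p_0}(\Omega_T)$, since $1<p_0<2$. So by Lemma \ref{L4}, the distributions $\eta^\zeta_t+q^\zeta_x$, evaluated along the sequence, lie in a compact subset of $W^{-1,p_0}$. By \eqref{growth} and Lemma \ref{L3}, $\eta^\zeta$ and $q^\zeta$ are bounded in $L^{p_1}(\Omega_T)$, where $p_1=\min\{\gamma+1,4\}>2$. By interpolation, $\eta^\zeta_t+q^\zeta_x$ lies in a compact subset of $H^{-1}_{\rm loc}$.

Let $\pi_{t,x}$ be a Young measure generated by $(\rho^\e,\rho^\e u^\e)$. By the energy bound it gives no mass to $\{\rho=0,\,m\ne0\}$. By \eqref{growth}, $\eta^\zeta$ and $q^\zeta$ are continuous in $(\rho,m)$ when set equal to zero at $\rho=0$. Their products are equi-integrable, since $p_1>2$. The div-curl lemma \cite{T} therefore yields \eqref{tartar} for a.e.\ $(t,x)$, first for a countable dense family of $\zeta_1,\zeta_2$ and then for all.

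By lower semicontinuity, Lemmas \ref{L3} and \ref{L6} give, on letting $k\to\infty$,
\begin{equation}\label{moment}
\iint\big\langle\pi_{t,x},\,\rho^{\gamma+1}+(\rho u^2+p_e)V\big\rangle\le C.
\end{equation}
Thus Theorem \ref{CP} applies, and $(\rho^\e,\rho^\e u^\e)\to(\rho,\rho u)$ a.e. We set $u=0$ on $\{\rho=0\}$.

Lemma \ref{L3} gives convergence of $\rho^\e$ in $L^p$ for $p<\gamma+1$. By Lemma \ref{L6},
\[
\limsup_{\e\to0}\iint_{\{|u^\e|>k\}}\rho^\e|u^\e|^2\le C/k,
\]
while $\rho^\e|u^\e|^2\le k^2\rho^\e$ elsewhere. Hence $\rho^\e|u^\e|^2$ is equi-integrable and tends to zero in $L^1(\{\rho=0\})$. It follows that $\sqrt{\rho^\e}u^\e\to\sqrt\rho\,u$ in $L^2(\Omega_T)$. Since $\Sigma$ and $f$ tend to zero in $L^1$, the limit solves \eqref{Euler} with the stated data. By \eqref{moment}, $q^*\in L^1(\Omega_T)$.

It remains to prove the energy inequality. The flux $q^*$ is not known to be equi-integrable along the sequence, so we truncate. A truncation at a single level would leave a term of order one with no sign, coming from the second term of \eqref{Eux}. We therefore average over many levels. For $N\ge2$ define the even admissible function $\zeta^N$ by
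\[
(\zeta^N)''(s)=\frac1{\log N}\int_N^{N^2}\chi(s/k)\,\frac{dk}k,\qquad\zeta^N(0)=(\zeta^N)'(0)=0.
\]
Then $0\le(\zeta^N)''\le1$, and $\zeta^N=s^2/2$ for $|s|\le N$. Using $\int s\,d\lambda=0$ and \eqref{small}, we have
\[
\Big|\int s\,\chi\Big(\frac{u+Rs}k\Big)d\lambda\Big|\le C\min\Big\{\frac Rk,\Big(\frac kR\Big)^\sigma\Big\}.
\]
The integral of the right-hand side against $dk/k$ over $(0,\infty)$ is bounded independently of $R$. So the coefficient of $R_x$ in \eqref{Eux} is at most $C/\log N$, uniformly in $(\rho,u)$.

Let $(\eta^N,q^N)$ be the pair generated by $\zeta^N$, and let $0\le\varphi\in C_c^1([0,T)\times\overline\Omega)$. Testing \eqref{bal} with $\varphi$ produces no boundary terms, and Lemmas \ref{L1}, \ref{L2} and \ref{L4} give
\begin{equation}\label{N}
\Big|\iint\big(\eta^N\varphi_t+q^N\varphi_x-\e E^N_{uu}u_x^2\,\varphi\big)+\int\eta^N\varphi\,\big|_{t=0}\,dx\Big|\le\frac{C_\varphi}{\log N}+o(1).
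\end{equation}
Here all functions are evaluated on the viscous solution, and $0\le E^N_{uu}\le1$.

For fixed $N$ we have $|\eta^N|+|q^N|\le C_N(\rho+\rho u^2+p_e)$, so $\eta^N$ and $q^N$ converge in $L^1(\Omega_T)$ as $\e\to0$. Afterwards we may let $N\to\infty$ by dominated convergence. Indeed, $0\le\eta^N\le\eta^*$ and $|q^N|\le|u|\eta^*+p_eV$, and these bounds are integrable for the limit by \eqref{moment}. We obtain $\D(\varphi)\ge0$ whenever $\varphi(0,\cdot)=0$. This proves (a).

Under (iv), the initial term in \eqref{N} converges as well. So for every $\varphi\ge0$,
\begin{equation}\label{lower}
0\le\D(\varphi)\le\liminf_{\e\to0}\iint\e|u_x^\e|^2\varphi.
\end{equation}

\subsection{Limit for the transverse velocity, magnetic field and wave function}

Let $\mathbf z$ be a weak limit of $\sqrt{\rho^\e}\w^\e$ in $L^2(\Omega_T)$. By (a), $\rho^\e\w^\e\rightharpoonup\sqrt\rho\,\mathbf z$ and $\rho^\e u^\e\w^\e\rightharpoonup\sqrt\rho\,u\mathbf z$ in $L^1$.

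If $\mu_0>0$, let $\w$ be a weak limit of $\w^\e$ in $L^2(0,T;H_0^1)$. Since $\rho^\e\to\rho$ in $L^2$, we have $\mathbf z=\sqrt\rho\,\w$ on $\{\rho>0\}$. If $\mu_0=0$, we define $\w$ by this relation on $\{\rho>0\}$ and by zero elsewhere, and note that $\mu\w_x^\e\to0$ in $L^2$. In both cases \eqref{w} passes to the limit and gives \eqref{w0}.

By Lemma \ref{L1} and Poincar\'e's inequality, the norms of $\beta\h^\e$, $\beta u^\e\h^\e$ and $\beta\w^\e$ in $L^1(\Omega_T)$ are at most $C\beta$, $C\beta\e^{-1/2}$ and $C\beta\mu^{-1/2}$. All three tend to zero. So by \eqref{h}, any weak limit $\h$ of $\h^\e$ in $L^2(0,T;H_0^1)$ satisfies $\h_{xx}=0$, and therefore vanishes. This proves (b).

The sequence $\psi^\e$ is bounded in $L^\infty(0,T;H_0^1)$, and $\psi_t^\e$ is bounded in $L^\infty(0,T;H^{-1})$. Hence $\psi^\e$ converges uniformly \cite{S}, and the limit is the solution $\psi$ of \eqref{psi0}. If $t_\e\to t$ in $[0,T]$, then $\psi^\e(t_\e)\rightharpoonup\psi(t)$ in $H_0^1$. By Lemma \ref{L5},
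\[
\mathcal S(\psi^\e(t_\e))\to\mathcal S(\psi_0)=\mathcal S(\psi(t)).
\]
So the convergence is strong, which proves (c).

\subsection{Limit in the thermal energy equation}

We follow the scheme of \cite{Fe,M}. Write $Q^\e=Q(\theta^\e)$, and let $\overline Q$ be its weak limit in $L^2(0,T;H^1)$. The sequence $\rho^\e Q^\e$ is bounded in $L^2(0,T;L^\gamma)$. By \eqref{Q} and Lemmas \ref{L1} and \ref{L7}, its time derivative is bounded in $L^1(0,T;H^{-3})$. So it converges in $L^2(0,T;H^{-1})$ by \cite[Corollary 4]{S}, and the limit is $\rho\overline Q$.

Pairing with $\varphi Q^\e$ and with $\varphi\overline Q$, where $0\le\varphi\in C_c^\infty(\Omega)$, gives
\[
\iint\varphi\,\rho^\e(Q^\e-\overline Q)^2\to0.
\]
Thus $\theta^\e\to Q^{-1}(\overline Q)$ a.e.\ on $\{\rho>0\}$. Also $\rho^\e Q^\e\to\rho\overline Q$ in measure, and hence in $L^1(\Omega_T)$.

For $M\in\mathbb N$, let $Q_M$ and $\K_M$ be the primitives of $\chi(\theta/M)Q'(\theta)$ and $\chi(\theta/M)\kappa(\theta)$ that vanish at $0$. Both are bounded. Let $\overline\K_M$ be the weak-$*$ limit of $\K_M(\theta^\e)$. By Lemma \ref{L7}, $\overline\K_M$ increases to some $\overline\K\in L^1(\Omega_T)$. Define $\theta=\K^{-1}(\overline\K)$. On $\{\rho>0\}$ this agrees with $Q^{-1}(\overline Q)$, so $\rho^\e Q^\e\to\rho Q(\theta)$.

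Multiplying \eqref{Q} by $\chi(\theta^\e/M)$ and using $\chi'\le0$ on $[0,\infty)$, we get
\[
(\rho^\e Q_M(\theta^\e))_t+(\rho^\e u^\e Q_M(\theta^\e))_x-\K_M(\theta^\e)_{xx}\ge|\xi_M^\e|^2-\delta\theta^\e p_\theta(\rho^\e)|u_x^\e|,
\]
where $\xi_M^\e=(\mu\chi(\theta^\e/M))^{1/2}\w_x^\e$. The last term tends to zero in $L^1$. Let $\xi_M$ be a weak limit of $\xi_M^\e$ in $L^2$. Testing and letting $\e\to0$ gives \eqref{heat} with $Q_M(\theta)$, $\overline\K_M$ and $|\xi_M|^2$ in place of $Q(\theta)$, $\K(\theta)$ and $\mu_0|\w_x|^2$. The initial term is absent if $\varphi(0,\cdot)=0$. Under (iv) it converges to $\int\rho_0Q_M(\theta_0)\varphi(0,x)\,dx$.

If $\mu_0>0$, then
\[
\|\xi_M-\sqrt{\mu_0}\,\w_x\|_{L^1(\Omega_T)}\le C\sup_\e|\{\theta^\e>M\}|^{1/2}\le C/M.
\]
Now let $M\to\infty$, using Fatou's lemma for $|\xi_M|^2$ and dominated convergence for the other terms. This gives \eqref{heat} and proves (d).

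\subsection{Limit in the energy balance}

Assume (iv). Conservation of $\mathcal E^\e$ and Lemma \ref{L5} give, uniformly in $t\le T$,
\[
\mathcal F^\e(t)+\frac\beta2\|\h^\e(t)\|^2=\mathcal F(0)+o(1).
\]
The magnetic term tends to zero in $L^1(0,T)$. The densities $\rho^\e|u^\e|^2$, $p_e(\rho^\e)$ and $\rho^\e Q^\e$ converge in $L^1(\Omega_T)$, and the transverse kinetic energy is weakly lower semicontinuous. Testing with nonnegative functions of $t$ gives $\mathcal F(t)\le\mathcal F(0)$ a.e. So the limit is a variational solution.

If $\mu_0>0$, then \eqref{w} and \cite{S} show, as for $\rho^\e Q^\e$, that $\rho^\e\w^\e\to\rho\w$ in $L^2(0,T;H^{-1})$. Pairing with $\w^\e$ shows that the transverse kinetic energy converges in the sense of distributions in $t$. Hence $\mathcal F(t)=\mathcal F(0)$ a.e.

Finally, equations \eqref{rho}, \eqref{u} and \eqref{h} give, for the viscous solution,
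\[
\frac d{dt}\int\Big(\eta^*+\frac\beta2|\h|^2\Big)dx+\int(\e u_x^2+\nu|\h_x|^2)\,dx=\int\big(\beta\,\h\cdot\w_x+\delta\theta p_\theta u_x-\alpha bHu_x\big)\,dx.
\]
By Lemmas \ref{L1} and \ref{L5}, the integral of the right-hand side over $(0,t)$ tends to zero uniformly in $t\le T$. So for every $\varphi\in C_c^1([0,T))$ depending only on $t$,
\[
\lim_{\e\to0}\iint\big(\e|u_x^\e|^2+\nu|\h_x^\e|^2\big)\varphi=\D(\varphi).
\]
By \eqref{lower}, $\D$ is a nonnegative measure, and every weak-$*$ limit of $\e|u_x^\e|^2dx\,dt$ dominates it. The last identity forces the two measures to coincide, and forces $\h_x^\e\to0$ in $L^2(\Omega_{T'})$ for $T'<T$. Since $T$ is arbitrary, Theorem \ref{main} is proved.\qed

\end{document}
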